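\documentclass[reqno,12pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\let\eps\varepsilon
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\til}{\mathrm{til}}
\newcommand{\nb}{\mathrm{N}}
\newcommand{\nd}{\bar d}

\title{A greedy proof of the density theorem for partial bipartite tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grosu and Hladk\'y found an edge density which forces a prescribed
proportion of the vertices of a graph to be covered by disjoint copies of a
fixed bipartite graph. We give a short elementary proof of their theorem.
The tiling is built greedily, by deleting at each step either a vertex of
small degree or a copy of $K_{s,t}$ of least degree sum. The argument needs
no regularity, augmentation or matching theory, and it gives a polynomial
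error term.
\end{abstract}
\maketitle

\section{Introduction}

A basic problem of Extremal Graph Theory is to find the largest number
$\ex(n,\ell\times H)$ of edges in an $n$-vertex graph without $\ell$
vertex-disjoint copies of a graph $H$. For $\ell=1$ this is Tur\'an's
problem, and K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST} showed that the
answer is $o(n^2)$ whenever $H$ is bipartite. For $\ell$ linear in $n$, the
model result is the theorem of Erd\H{o}s and Gallai~\cite{EG} on matchings.

\begin{theorem}[Erd\H{o}s--Gallai, 1959]\label{thm:EG}
For $1\le\ell\le n/2$ we have
\[
\ex(n,\ell\times K_2)=\max\left\{\binom n2-\binom{n-\ell+1}2,\
\binom{2\ell-1}2\right\}.
\]
\end{theorem}

The first term comes from a clique completely joined to an independent set,
and the second from a clique together with isolated vertices. The
corresponding problem for triangles was solved, for large $n$, by Allen,
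B\"ottcher, Hladk\'y and Piguet~\cite{ABHP}.

Grosu and Hladk\'y~\cite{GH} extended Theorem~\ref{thm:EG} asymptotically to
bipartite graphs $H$. Let $s(H)$ be the least size of a colour class in a
proper $2$-colouring of $H$, and let $t(H):=v(H)-s(H)$. For positive integers
$s,t$ and $\alpha\in(0,1)$, put
\[
T_{s,t}(\alpha):=\max\left\{\frac{2s\alpha}{s+t}
\left(1-\frac{s\alpha}{2(s+t)}\right),\ \alpha^2\right\}.
\]

\begin{theorem}[Grosu--Hladk\'y]\label{thm:GH}
Let $H$ be a bipartite graph without isolated vertices, and write $s:=s(H)$,
$t:=t(H)$. For all $\alpha\in(0,1)$ and $\eps>0$ there is
$n_0=n_0(s,t,\alpha,\eps)$ such that every graph with $n\ge n_0$ vertices and
at least $T_{s,t}(\alpha)\binom n2$ edges has more than
$(1-\eps)\frac{\alpha}{s+t}n$ vertex-disjoint copies of $H$.
\end{theorem}

The two constructions above, with cliques of orders about
$\frac{s}{s+t}\alpha n$ and $\alpha n$ respectively, show that
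$T_{s,t}(\alpha)$ is best possible for $H=K_{s,t}$. For some sparser $H$ a
smaller density suffices, as Chen, Liu, Sun and Wang~\cite{CLSW} showed for a
tree on six vertices.

The proof in~\cite{GH} adapts a method of Koml\'os~\cite{Kom}. It applies the
Regularity Lemma, enlarges a tiling in successive blow-ups of the reduced
graph with the help of K\"onig's Theorem and Theorem~\ref{thm:EG}, and
returns to the host graph by the Blow-up Lemma. We know of no other proof
that covers all $\alpha$. More precise bounds for $\alpha$ close to $0$ or
$1$ were obtained by Hou, Hu, Li, Liu, Yang and Zhang~\cite{HHLLYZ}. For
Koml\'os's minimum-degree theorem, Hladk\'y, Hu and Piguet~\cite{HHP} replaced
the repeated enlargement by linear programming duality for graphons.

In this note we show that under an edge density condition the tiling never
has to be rearranged. If some vertex has very small degree, we discard it.
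Otherwise we take a copy of $K_{s,t}$ with the least degree sum, put it in
the tiling, and delete its vertices. An induction along this procedure gives
the following explicit form of Theorem~\ref{thm:GH}.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, and let $s,t,w,n$ be positive integers such that
\begin{equation}\label{eq:w}
w\ge s+t\qquad\text{and}\qquad w\binom ws\ge t\binom ns .
\end{equation}
Then every $n$-vertex graph with at least $T_{s,t}(\alpha)\binom n2$ edges
contains vertex-disjoint copies of $K_{s,t}$ covering more than
$\alpha n-\sqrt{5wn}$ vertices.
\end{theorem}

To deduce Theorem~\ref{thm:GH}, take $w:=\lfloor\eps^2\alpha^2n/5\rfloor$.
Then $w\binom ws$ has order $n^{s+1}$, so~\eqref{eq:w} holds for
$n\ge n_0(s,t,\alpha,\eps)$. As $\sqrt{5wn}\le\eps\alpha n$, we get more than
$(1-\eps)\frac{\alpha}{s+t}n$ disjoint copies of $K_{s,t}$, and each of them
contains $H$. For fixed $s$ and $t$ one can also satisfy~\eqref{eq:w} with
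$w=O(n^{s/(s+1)})$, which reduces the loss from $\eps\alpha n$ to
$O(n^{1-1/(2s+2)})$ vertices.

The proof of Theorem~\ref{thm:main} uses none of the results quoted above,
but three of its ideas have precedents. Fact~\ref{fact:KST} is the double
counting of~\cite{KST}. Giving priority to vertices of low degree is a
familiar heuristic for matchings; see~\cite{BP}. Finally, the proof of
Lemma~\ref{lem:main} picks a vertex of extreme weight and then bounds the
weights in its neighbourhood. A similar step is applied to fractional covers
in~\cite{HHP}, whereas our weights are read off from the degrees.

\medskip

We write $\til(G)$ for the largest number of vertices of $G$ that can be
covered by vertex-disjoint copies of $K_{s,t}$, and $\nb(v)$ for the
neighbourhood of a vertex $v$. If $G$ has $k$ vertices, the
\emph{non-degree} of $v$ is $\nd(v):=k-\deg(v)$, so that $1\le\nd(v)\le k$.
We set
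\[
q(G):=\sum_{v\in V(G)}\nd(v)=k^2-2e(G).
\]
This counts the ordered pairs of equal or non-adjacent vertices, so it cannot
increase when vertices are deleted.

\section{Tools for the proof}

From now on we fix $s,t,w,n$ satisfying~\eqref{eq:w}, and put
\[
r:=s+t,\qquad \sigma:=s/r,\qquad \tau:=t/r=1-\sigma .
\]
All our copies of $K_{s,t}$ come from the Pigeonhole Principle.

\begin{fact}\label{fact:KST}
Let $G$ be a graph on at most $n$ vertices, with a set $P(u)\subseteq\nb(u)$
given for each vertex $u$. If $|P(u)|\ge w$ for at least $w$ vertices $u$,
then $G$ contains a copy of $K_{s,t}$ with classes $A$ and $B$, $|A|=s$,
$|B|=t$, such that $A\subseteq P(u)$ for all $u\in B$.
\end{fact}

\begin{proof}
There are at least $w\binom ws\ge t\binom ns$ pairs $(u,A)$ with
$A\subseteq P(u)$ and $|A|=s$. Hence some $A$ occurs with $t$ different
vertices $u$. These lie outside $A$, since $u\notin P(u)$.
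\end{proof}

For $k\ge0$ and $m>0$ define
\[
f(k,m):=\max\left\{m^2,\ k^2-(k-\sigma m)^2\right\}.
\]
The second term equals $2\sigma km-\sigma^2m^2$. Thus $f$ is non-decreasing
in $k$, and $f(n,\alpha n)=T_{s,t}(\alpha)n^2$. The next lemma tells us how
many edges we can afford to lose when we delete one copy of $K_{s,t}$.

\begin{lemma}\label{lem:f}
Let $k\ge0$ and $m,c>0$ satisfy $k^2-f(k,m)\le\max\{ck,\,c^2/\tau^2\}$. Then
\[
f(k+r,m+r)\ge f(k,m)+2r(k-c).
\]
\end{lemma}

\begin{proof}
Suppose first that $f(k,m)=m^2$. Then $2\sigma k\le(1+\sigma^2)m$, which
rearranges to $(1+\sigma)^2(k-m)\le\tau^2(k+m)$. If $c<k-m$, then both $ck$
and $c^2/\tau^2$ are therefore smaller than $(k-m)(k+m)=k^2-f(k,m)$, contrary
to the hypothesis. So $c\ge k-m$, and
\[
f(k+r,m+r)\ge(m+r)^2\ge m^2+2r(k-c).
\]

Suppose now that $f(k,m)=k^2-y^2$, where $y:=k-\sigma m$. Then $m\le k$, and
so $y\ge\tau k>0$. If $c<\tau y$, then both $ck$ and $c^2/\tau^2$ are smaller
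than $y^2=k^2-f(k,m)$, again contrary to the hypothesis. So $c\ge\tau y$, and
\[
f(k+r,m+r)\ge(k+r)^2-(y+\tau r)^2\ge k^2-y^2+2r(k-c).\qedhere
\]
\end{proof}

\section{The proof}

We first show that a graph with many non-edges and no vertex of very small
degree has a copy of $K_{s,t}$ which meets few edges.
Theorem~\ref{thm:main} then follows by induction.

\begin{lemma}\label{lem:main}
Let $G$ be a graph with $k$ vertices, $1\le k\le n$, and minimum degree at
least $w$. Then $G$ contains a copy of $K_{s,t}$ whose vertices have average
non-degree $c$ in $G$, where
\[
q(G)\le\max\{ck,\,c^2/\tau^2\}+2wk .
\]
\end{lemma}

\begin{proof}
Let $c$ be the largest average non-degree of a copy of $K_{s,t}$ in $G$, with
$c:=0$ if there is no copy. For each vertex $u$ let
\[
P(u):=\{v\in\nb(u):\ \tau\nd(u)+\sigma\nd(v)>c\},
\]
and let $X:=\{u:|P(u)|\ge w\}$. If $|X|\ge w$, take the classes $A$ and $B$
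given by Fact~\ref{fact:KST}. Averaging the inequality
$\tau\nd(u)+\sigma\nd(v)>c$ over all $u\in B$ and $v\in A$ gives
$\frac1r\sum_{z\in A\cup B}\nd(z)>c$, against the choice of $c$. Hence
$|X|<w<k$.

Choose $u\notin X$ with $a:=\nd(u)$ as large as possible, and put
$b:=(c-\tau a)/\sigma$. Every vertex outside $X$ has non-degree at most $a$,
and every vertex of $\nb(u)\setminus P(u)$ has non-degree at most $b$. The
latter set is non-empty, because $\deg(u)\ge w>|P(u)|$. Thus $b>0$, that is,
$c>\tau a$. In particular $c>0$, so $G$ does contain a copy of $K_{s,t}$.

The vertices of $X\cup P(u)$ contribute at most $2wk$ to $q(G)$. Of the
remaining vertices, at most $a$ lie outside $\nb(u)$ and at most $k-a$ lie
inside it. Consequently
\[
q(G)-2wk\le\min\{ak,\ a^2+(k-a)b\}.
\]
If $a\le c$, the first term is at most $ck$ and we are done. Otherwise
$c<a<c/\tau$. The second term is the value at $a$ of the convex quadratic
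\[
x\mapsto x^2+(k-x)(c-\tau x)/\sigma ,
\]
which equals $ck$ at $x=c$ and $c^2/\tau^2$ at $x=c/\tau$. So it is at most
$\max\{ck,\,c^2/\tau^2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that every graph $G$ on $k\le n$ vertices satisfies
\begin{equation}\label{eq:ind}
2e(G)\le f(k,m)+2wk-5wn\qquad\text{for all real }m\ge\til(G)+\sqrt{5wn}.
\end{equation}
This suffices. Indeed, if $k=n$ and $\til(G)\le\alpha n-\sqrt{5wn}$,
then~\eqref{eq:ind} with $m=\alpha n$ gives
$2e(G)\le T_{s,t}(\alpha)n^2-3wn<T_{s,t}(\alpha)n(n-1)$, since
$T_{s,t}(\alpha)<1$.

We prove~\eqref{eq:ind} by induction on $k$, keeping $n$ and $w$ fixed. For
$k=0$ it holds because $f(0,m)=m^2\ge5wn$. Let $k\ge1$. If $G$ has a vertex
$v$ of degree less than $w$, then $\til(G-v)\le\til(G)$ and the induction
hypothesis give
\[
2e(G)\le2e(G-v)+2w\le f(k-1,m)+2wk-5wn ,
\]
and~\eqref{eq:ind} follows from $f(k-1,m)\le f(k,m)$.

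Otherwise Lemma~\ref{lem:main} provides a copy $K$ of $K_{s,t}$ with average
non-degree $c$, where $0<c\le n$. Put $G':=G-V(K)$, $k':=k-r$ and $m':=m-r$.
Since $K$ can be added to any family of disjoint copies of $K_{s,t}$ in $G'$,
we have $\til(G')\le\til(G)-r$. Hence $m'\ge\til(G')+\sqrt{5wn}>0$, and by
induction
\begin{equation}\label{eq:IH}
2e(G')\le f(k',m')+2wk'-5wn .
\end{equation}
Using in turn~\eqref{eq:IH} with $k'\le n$, then $q(G')\le q(G)$ with
Lemma~\ref{lem:main}, and finally $c(k-k')=cr\le wn$, we obtain
\begin{align*}
(k')^2-f(k',m')&\le q(G')-3wn\\
&\le\max\{ck,\,c^2/\tau^2\}-wn\\
&\le\max\{ck',\,c^2/\tau^2\}.
\end{align*}
So Lemma~\ref{lem:f} applies to $k',m',c$, and yields
$f(k',m')+2r(k'-c)\le f(k,m)$. The degrees in $G$ of the vertices of $K$ sum
to $r(k-c)=r(k'-c)+r^2$, and $r\le w$. Together with~\eqref{eq:IH}, this gives
\[
2e(G)\le2e(G')+2r(k'-c)+2wr\le f(k,m)+2wk-5wn .
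\]
This proves~\eqref{eq:ind}, and with it Theorems~\ref{thm:main}
and~\ref{thm:GH}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ABHP}
P.~Allen, J.~B\"ottcher, J.~Hladk\'y, and D.~Piguet,
\emph{A density Corr\'adi--Hajnal theorem},
Canad. J. Math. \textbf{67} (2015), 721--758.

\bibitem{BP}
B.~Besser and M.~Poloczek,
\emph{Greedy matching: guarantees and limitations}, arXiv:1505.04198.

\bibitem{CLSW}
N.~Chen, X.~Liu, L.~Sun, and G.~Wang,
\emph{Tiling $H$ in dense graphs}, arXiv:2501.11450.

\bibitem{EG}
P.~Erd\H{o}s and T.~Gallai,
\emph{On maximal paths and circuits of graphs},
Acta Math. Acad. Sci. Hungar. \textbf{10} (1959), 337--356.

\bibitem{GH}
C.~Grosu and J.~Hladk\'y,
\emph{The extremal function for partial bipartite tilings},
European J. Combin. \textbf{33} (2012), 807--815; arXiv:0910.1064.

\bibitem{HHP}
J.~Hladk\'y, P.~Hu, and D.~Piguet,
\emph{Koml\'os's tiling theorem via graphon covers}, arXiv:1607.08415.

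\bibitem{HHLLYZ}
J.~Hou, C.~Hu, H.~Li, X.~Liu, C.~Yang, and Y.~Zhang,
\emph{Toward a density Corr\'adi--Hajnal theorem for degenerate hypergraphs},
arXiv:2311.15172.

\bibitem{Kom}
J.~Koml\'os,
\emph{Tiling Tur\'an theorems},
Combinatorica \textbf{20} (2000), 203--218.

\bibitem{KST}
T.~K\H{o}v\'ari, V.~T. S\'os, and P.~Tur\'an,
\emph{On a problem of K.~Zarankiewicz},
Colloq. Math. \textbf{3} (1954), 50--57.

\end{thebibliography}
\end{document}
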